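\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{tom}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hd}{\mathcal{H}^2}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{The least area of isotropic surfaces with planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $D$ be a region in a real $2$-plane $P\subset\C^n$. Goldstein showed that the infimum of the areas of isotropic surfaces, orientable or not, spanning $\partial D$ has the form $\lambda_P^n\cdot\Area(D)$. For a complex line he proved $2\le\lambda_\C^n\le\frac{3\pi}{2\sqrt2}=3.332\ldots$ and $\lambda_\C^2\ge3$, and he asked whether the upper bound is the true value. It is not: we prove that $2.9<\lambda_\C^n<3.1$ for all $n\ge2$. The lower bound $3$ is not sharp either: $\lambda_\C^2\ge\lambda_\C^3>3$. We also estimate $\lambda_P^n$ on both sides in terms of the K\"ahler angle of $P$. It follows that $\lambda_\C^n$ is the optimal loss of area in approximating a surface by isotropic ones, and that every closed curve of length $l$ in $\C^n$ spans an isotropic surface of area less than $l^2/4$.
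\end{abstract}
\maketitle

\section{Introduction}
A surface in $\C^n$, $n\ge2$, is isotropic if the standard symplectic form $\omega$ vanishes on it. D.~Allcock \cite{All} filled closed curves of zero symplectic area by isotropic discs whose area is at most a constant times the square of the length. W.~Qiu \cite{Qiu} did the same for all closed curves, using non-orientable surfaces. E.~Goldstein \cite{Gol} then took up the question of the best constants. For a surface $\Sigma$ write $I(\Sigma)$ for the infimum of the areas of isotropic surfaces with boundary $\partial\Sigma$. He showed that $I(D)=\lambda_P^n\cdot\Area(D)$ for regions $D$ in a $2$-plane $P$, and that
\[
\lambda_P^n\le\frac{3\pi}{2\sqrt2}=3.332\ldots,\qquad \lambda_\C^n\ge2,\qquad \lambda_\C^2\ge3,
\]
where $\C\subset\C^n$ is a complex line. The upper bound comes from a Hamiltonian stationary M\"obius band spanning a circle, and he raised the question whether it is the value of $\lambda_\C^n$. The corresponding mapping problem, in which the topology is fixed, has been studied in depth (see \cite{ScW}, and \cite{GLO} for recent progress), but we know of no later improvement of these three bounds. We prove the following.

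\begin{tom}\label{main}
For every $n\ge2$,
\[ 2.9<\lambda_\C^n<3.1,\qquad\text{and}\qquad \lambda_\C^2\ge\lambda_\C^3>3 . \]
More generally, let $P\subset\C^n$ be a $2$-plane with orthonormal basis $x,y$, and put $a=|\omega(x,y)|\in[0,1]$. Then
\[
\max\{1+a,\ 0.9+2a\}\ \le\ \lambda_P^n\ \le\ \min\{\lambda_\C^n,\ \sqrt{1-a^2}+a\lambda_\C^n\}.
\]
If $n\le3$ and $a>0$, then $\lambda_P^n>1+2a$.
\end{tom}

So Goldstein's question has a negative answer in every dimension, and in $\C^2$ neither of his bounds is attained. His two applications now hold with smaller constants.

\begin{cor}\label{cor1}
Let $\Sigma$ be a compact surface, with or without boundary, in a symplectic manifold of dimension $2n\ge4$ with a compatible metric. Then $\Sigma$ is a flat limit mod $2$ of isotropic surfaces $S_k$ such that $\partial S_k=\partial\Sigma$ and $\limsup\Area(S_k)\le\lambda_\C^n\Area(\Sigma)$. The factor $\lambda_\C^n<3.1$ cannot be lowered.
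\end{cor}

\begin{cor}\label{cor2}
For a closed piecewise smooth curve of length $l>0$ in $\C^n$, the infimum of the areas of isotropic spanning surfaces is at most $\lambda_\C^n\,l^2/4\pi<l^2/4$. It equals $\lambda_\C^n\,l^2/4\pi$ for a round circle in a complex line.
\end{cor}

\noindent{\bf Remark:} We do not determine $\lambda_\C^n$ exactly. The proof that $\lambda_\C^3>3$ is by compactness and gives no explicit gap. Whether $\lambda_\C^n\ge3$ for $n\ge4$ is left open.

\smallskip
\noindent{\bf Remark:} Like Goldstein, we get lower bounds by counting intersections with complex hyperplanes. That the resulting bound is not attained has a planar analogue in the theory of opaque sets, where the Crofton bound is improved by showing that projections must overlap \cite{KMOP,Izu}.

\smallskip
Section \ref{def} fixes conventions and compares $\lambda_P^n$ with $\lambda_\C^n$. In section \ref{upper} we build a doubly periodic surface which gives $\lambda_\C^2<3.1$. Section \ref{int} contains the integral geometry. In section \ref{lower} we derive the explicit lower bounds. In section \ref{strict} we rule out equality in $\C^3$ and finish the proof of Theorem \ref{main}. The corollaries are proved in section \ref{corol}.

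\section{The constants $\lambda_P^n$}\label{def}
As in \cite{Gol}, surfaces are piecewise smooth, need not be orientable or embedded, and may be added to one another. Formally, a surface is a finite sum of smooth maps of polygons, its area is the sum of the areas of these maps, and its boundary is taken mod $2$. We use two known facts.

\begin{propo}[\cite{Qiu}]\label{qiu}
A closed piecewise smooth curve of length $l$ in $\C^n$ bounds an isotropic surface of area at most $Cl^2$, with $C$ independent of the curve.
\end{propo}

\begin{propo}[{\cite[section 2]{Gol}}]
For each $2$-plane $P\subset\C^n$ there is a number $\lambda_P^n$ such that $I(D)=\lambda_P^n\Area(D)$ for all bounded regions $D\subset P$ with piecewise smooth boundary.
\end{propo}

Planes with the same value of $a$ are unitarily equivalent. Hence $\lambda_P^n$ depends only on $a$ and $n$, and it does not increase with $n$.

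\begin{lem}\label{compare}
$\lambda_P^n\le\sqrt{1-a^2}+a\lambda_\C^n$ and $\lambda_P^n\le\lambda_\C^n$.
\end{lem}
\pf Put $b=\sqrt{1-a^2}$. We may assume that $P$ is spanned by $v_1=(1,0)$ and $v_2=(ia,b)$ in $\C^2\subset\C^n$. The rectangle with sides $Lv_1,v_2$ is one face of a triangular prism. The other faces are a complex rectangle with sides $Lv_1,(ia,0)$, an isotropic rectangle with sides $Lv_1,(0,b)$, and two isotropic triangles with sides $(ia,0),(0,b)$. So $L\lambda_P^n\le La\lambda_\C^n+Lb+ab$, and we let $L\to\infty$.

For the second bound we use, as in \cite[section 3.3]{Gol}, the vectors $v_3=(0,1)$ and $v_4=(b,ia)$, which are $\omega$-orthogonal to $P$. Define
\[ A_\pm z=(\re z_1)v_1+(\im z_1)v_2\pm\big((\re z_2)v_3+(\im z_2)v_4\big)+\sqrt a\,(0,0,z_3,\dots,z_n). \]
Both maps send $\C$ to $P$ by the same isometry, and $A_\pm^*\omega=a\omega$. Also $|A_+z|^2+|A_-z|^2\le2|z|^2$, so the Jacobians of $A_+$ and $A_-$ on any $2$-plane have sum at most $2$. If $S$ is an isotropic surface spanning a unit square in $\C$, then $A_\pm S$ are isotropic and span a unit square in $P$, and one of them has area at most $\Area(S)$. Q.E.D.

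\begin{lem}\label{relax}
Let $\Lambda$ be a continuous function of $2$-planes with $\Lambda(P)\ge\lambda_P^n$. Then $I(\Sigma)\le\int_\Sigma\Lambda(T\Sigma)$ for every surface $\Sigma$ in $\C^n$.
\end{lem}
\pf We may treat one smooth map of a triangle at a time. Divide the triangle into $N^2$ congruent triangles and interpolate the map affinely on each. Replace each affine triangle by an almost optimal isotropic surface with the same boundary. The total area is at most $\int_\Sigma\Lambda+o(1)$. The boundary differs from $\partial\Sigma$ by $3N$ loops of length $O(1/N)$, which Proposition \ref{qiu} fills with total area $O(1/N)$. Q.E.D.

\smallskip
In $\C^2$ let $\Omega=dz_1\wedge dz_2$. On an orthonormal pair we have $|\Omega|^2+\omega^2=1$. By the two lemmas, if $D\subset\C$ and $\Sigma\subset\C^2$ is \emph{any} surface with $\partial\Sigma=\partial D$, then
\begin{equation}\label{test}
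\lambda_\C^2\Big(\Area(D)-\int_\Sigma|\omega|\Big)\le\int_\Sigma|\Omega| .
\end{equation}
So a competitor need only be approximately isotropic. This lets us describe one by integer data.

\section{A doubly periodic surface and the upper bound}\label{upper}
\subsection{Construction of the surface}
We put a M\"obius band over each point of a hexagonal lattice in $\C$. The bands are cut off before they reach the plane $\C$ and are joined to one another by flat triangles.

In this section $(z,w)$ are the coordinates on $\C^2$, and $[x,y]$ denotes the complex number $x+i\sqrt3\,y$. Take the following eight points.
\[
\begin{array}{c|c|c||c|c|c}
 & z & w & & z & w\\ \hline
Q_0&[2500,0]&[1618,0]& M&[3000,0]&[1295,0]\\
Q_1&[2311,200]&[1517,309]& V&[3000,1000]&[0,0]\\
Q_2&[2041,393]&[1219,578]& B&[2337,779]&[512,512]\\
Q_3&[1740,580]&[780,780]& C&[2327,342]&[1258,404]
\end{array}
\]
For $j=0,1,2$ let $(z(u),w(u))$, $|u|\le\frac12$, run affinely from $Q_j$ to $Q_{j+1}$, and define the strip
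\[ F_j(s,u)=\sqrt2\,\big(z(u)\sin s,\ w(u)\cos s\big),\qquad 0\le s\le\pi/4 . \]
This is Allcock's formula \cite{All}, which also gives the M\"obius bands of \cite{Qiu,Gol}. Let $\Sigma_0$ be the sum of the three strips and the seven affine triangles
\[ MQ_0Q_1,\quad MQ_1C,\quad MCB,\quad MBV,\quad CQ_1Q_2,\quad CQ_2B,\quad BQ_2Q_3 . \]

Let $\Delta\subset\C$ be the triangle with vertices $0$, $[3000,0]$, $[3000,1000]$. Its angles are $\pi/6,\pi/2,\pi/3$. The reflections in its sides lift to the involutions
\[ r_1(z,w)=(\bar z,\bar w),\quad r_2(z,w)=(e^{\pi i/3}\bar z,e^{2\pi i/3}\bar w),\quad r_3(z,w)=(6000-\bar z,\bar w), \]
which preserve $|\omega|$, $|\Omega|$ and $|w|$. They satisfy the defining relations $(r_2r_1)^6=(r_3r_1)^2=(r_3r_2)^3=1$ of the reflection group of $\Delta$. So the group $G$ they generate acts simply transitively on the tiles $g\Delta$ of $\C$.

The boundary of $\Sigma_0$ has four parts, each fixed pointwise by an involution in $G$:
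\begin{itemize}
\item the arc $F_0(\cdot,-\frac12)$ and the segment $Q_0M$, fixed by $r_1$;
\item the segment $MV$, fixed by $r_3$;
\item the segments $VB$, $BQ_3$ and the arc $F_2(\cdot,\frac12)$, fixed by $r_2$;
\item the three segments $F_j(0,\cdot)$, fixed by $(r_2r_1)^3:(z,w)\mapsto(-z,w)$.
\end{itemize}
The projection of $\partial\Sigma_0$ to the $z$-plane is $\partial\Delta$.

Now sum $g\Sigma_0$ over those $g\in G$ for which $g\Delta$ lies in the disc $|z|\le L$, and let $D$ be the union of these tiles. A part of $\partial\Sigma_0$ fixed by $r$ cancels between $g\Sigma_0$ and $gr\Sigma_0$, and the tiles $g\Delta$ and $gr\Delta$ touch. Thus only $O(L)$ boundary arcs survive. Join them to their projections by the homotopy $(z,tw)$, $0\le t\le1$. This adds area $O(L)$ and gives a surface with boundary $\partial D$. The number of tiles grows like $L^2$, so (\ref{test}) yields in the limit
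\begin{equation}\label{cell}
\lambda_\C^2\Big(\Area(\Delta)-\int_{\Sigma_0}|\omega|\Big)\le\int_{\Sigma_0}|\Omega| .
\end{equation}

\subsection{Proof that $\lambda_\C^2<3.1$}
For a triangle $XYZ$ we have $2\int|\Omega|=|\Omega(Y-X,Z-X)|$, and likewise for $\omega$. Integer arithmetic gives:
\[
\begin{array}{c|c|r|r}
XYZ&\Omega(Y-X,Z-X)&\frac{2}{1000}\int|\Omega|\le&\frac{2}{\sqrt3}\int|\omega|\\[2pt] \hline
MQ_0Q_1&[111547,-219100]&396&193\\
MQ_1C&[249533,-153723]&365&83\\
MCB&[921264,-315687]&1072&133\\
MBV&[2394585,-225805]&2427&40\\
CQ_1Q_2&[134287,-37625]&150&67\\
CQ_2B&[425336,-53631]&436&100\\
BQ_2Q_3&[613693,-2681]&614&250
\end{array}
\]
For the strip $F=F_j$ write $Q_j=(z_j,w_j)$ and
\[ d=z_jw_{j+1}-z_{j+1}w_j,\quad e=z_{j+1}w_{j+1}-z_jw_j,\quad q=(z_{j+1}-z_j)(w_{j+1}-w_j). \]
Then
\[ \omega(F_s,F_u)=\sin2s\cdot\im(\bar z_jz_{j+1}-\bar w_jw_{j+1}),\qquad \Omega(F_s,F_u)=e+2uq+d\cos2s . \]
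We apply the Cauchy--Schwarz inequality with the weight $3+\cos2s$. Put
\[ W_1=\int_0^{\pi/4}(3+\cos2s)\,ds=\frac{3\pi+2}4,\qquad W_2=\int_0^{\pi/4}\frac{ds}{3+\cos2s}=\frac{\arctan(1/\sqrt2)}{2\sqrt2}, \]
so that $W_1W_2<0.62153$. Writing $\Omega(F_s,F_u)=(3+\cos2s)d+(e-3d)+2uq$, we get
\begin{align*}
\Big(2\int_F|\Omega|\Big)^2&\le4W_1\iint\frac{|\Omega(F_s,F_u)|^2}{3+\cos2s}\,ds\,du\\
&=\big|\tfrac\pi2e+d\big|^2+\big(4W_1W_2-\tfrac{\pi^2}4\big)|e-3d|^2+\tfrac43W_1W_2|q|^2\\
&\le\big|\tfrac\pi2e+d\big|^2+0.019\,|e-3d|^2+0.83\,|q|^2 .
\end{align*}
For $j=0,1,2$ the number $10^{-10}|q|^2$ is at most $4.62$, $5.65$, $6.17$ respectively, and we obtain:
\[
\begin{array}{c|c|c|r|r}
j&e&d&\frac{2}{1000}\int|\Omega|\le&\frac{2}{\sqrt3}\int|\omega|\\[2pt] \hline
0&[-724613,1017499]&[53302,448900]&3717&38\\
1&[-1513870,641266]&[-261577,352708]&3548&132\\
2&[-1806517,150835]&[-442980,185780]&3372&20
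\end{array}
\]
Over the two tables the last two columns add up to $16097$ and $1056$. Since $2\Area(\Delta)=3\cdot10^6\sqrt3$, inequality (\ref{cell}) gives
\begin{equation}\label{ub}
\lambda_\C^2\le\frac{16097000}{\sqrt3\cdot2998944}<3.099 .
\end{equation}

\section{Formulas from integral geometry}\label{int}
\subsection{Weighted families of complex hyperplanes}
From now on $n\ge3$; lower bounds for $\lambda_P^3$ also hold for $\lambda_P^2$. We put $P$ in the form
\[ P=\Big\{\Big(\sqrt{\tfrac{1+a}2}\,\zeta,\ \sqrt{\tfrac{1-a}2}\,\bar\zeta,\ 0,\dots,0\Big):\zeta\in\C\Big\}. \]
For $\xi=(\xi_2,\dots,\xi_n)\in\C^{n-1}$ let $\pi_\xi z=z_1+\xi_2z_2+\dots+\xi_nz_n$. The Jacobian of $\pi_\xi$ on a plane $\tau$ with orthonormal basis $x,y$ is
\[ J_\xi(\tau)=|\im(\overline{\pi_\xi x}\cdot\pi_\xi y)|;\qquad\text{thus}\quad J_\xi(P)=\tfrac12\big|1+a-(1-a)|\xi_2|^2\big| . \]
If $D\subset P$ and $\partial S=\partial D$, then almost every point of $\pi_\xi D$ has an odd number of preimages in $S$. By the area formula,
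\begin{equation}\label{cover}
\int_SJ_\xi\ge J_\xi(P)\Area(D).
\end{equation}
Let $\nu$ be a finite $U(n-1)$-invariant measure on $\C^{n-1}$ with finite second moment, and put $\phi(\tau)=\int J_\xi(\tau)\,d\nu(\xi)$. Integrating (\ref{cover}) gives
\begin{equation}\label{crofton}
\lambda_P^n\cdot\max_{\tau\ \mathrm{isotropic}}\phi(\tau)\ \ge\ \phi(P).
\end{equation}

Let $\tau$ be isotropic. Then $x,y$ is a unitary basis of the complex span of $\tau$. Choose another unitary basis of this span whose first coordinates are $\sqrt{1-\epsilon}$ and $0$, where $0\le\epsilon\le1$. After applying an element of $U(n-1)$, the values of $\pi_\xi$ on it are
\[ X=\sqrt{1-\epsilon}+\sqrt\epsilon\,\xi_3,\qquad Y=\xi_2 . \]
Now $J_\xi(\tau)$ is the absolute value of a Hermitian form in $(X,Y)$ with eigenvalues $\pm\frac12$. Put $s=|X|^2$ and $t=|Y|^2$, and average over the argument of $\xi_2$. We find that for some $c\in[0,1]$
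\[ \phi(\tau)=\phi_{c,\epsilon}:=\int\Phi_c(s,t)\,d\nu, \]
where
\[ \Phi_c(s,t)=\frac1{4\pi}\int_0^{2\pi}\big|c(s-t)+2\sqrt{(1-c^2)st}\,\cos\theta\big|\,d\theta . \]
The function $\Phi_c$ is symmetric and homogeneous of degree one. It satisfies
\begin{equation}\label{hemi}
\int_0^1\Phi_c(1,t)\,\frac{8\,dt}{(1+t)^3}=1 .
\end{equation}
Indeed, the substitution $b=\frac{1-t}{1+t}$ turns the integral into twice the mean of $|cb+\sqrt{1-c^2}\sqrt{1-b^2}\cos\theta|$ over a unit hemisphere with cylindrical coordinates $(b,\theta)$, and this mean is $\frac12$. This is the hemisphere of $\C P^1$ that appears in \cite[section 6.3]{Gol}.

\subsection{Reduction to $\epsilon=0$}
The parameter $\epsilon$ is absent in $\C^2$. The next lemma removes it in higher dimensions.

\begin{lem}\label{reduce}
Suppose that $t=|\xi_2|^2$ has a density under $\nu$. Put
\[ \Theta(y)=\int(t-y)_+\,d\nu,\qquad \psi(v)=-\frac d{dv}\big(v\,\Theta(v-1)\big)\quad(v\ge1). \]
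Assume that $\psi$ is Lipschitz, nonnegative and nonincreasing, and that $v^2\psi(v)\le\frac65\psi(1)$. Then $\phi_{c,\epsilon}\le\phi_{c,0}$ for all $c$ and $\epsilon$.
\end{lem}
\pf For $y\ge0$ put $L_\epsilon(y)=\int(t-ys)_+\,d\nu$ and $v_\epsilon=\frac{1+y}{1+\epsilon y}$. We claim that
\begin{equation}\label{L}
L_\epsilon(y)=\frac{\Theta(v_\epsilon-1)}{1+\epsilon y}=\frac{v_\epsilon\,\Theta(v_\epsilon-1)}{1+y}.
\end{equation}
By invariance it is enough to check this when $(\xi_2,\xi_3)$ is uniformly distributed on a sphere $|\xi_2|^2+|\xi_3|^2=R$. Then $\xi_3$ is uniform on the disc $|\xi_3|^2\le R$ and $t$ is uniform on $[0,R]$. Completing the square, we have for some constant $\zeta$
\[ t-ys=R-|\xi_3|^2-y|X|^2=R-(v_\epsilon-1)-(1+\epsilon y)|\xi_3-\zeta|^2 . \]
This function of $\xi_3$ is negative outside the disc. So the mean of its positive part is $(R-v_\epsilon+1)_+^2/(2R(1+\epsilon y))$, which is (\ref{L}).

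Differentiating (\ref{L}) in $\epsilon$ gives $L_\epsilon(y)-L_0(y)=yW(y)$, where
\[ W(y)=\int_0^\epsilon\frac{\psi(v_\delta)}{(1+\delta y)^2}\,d\delta=\frac1{(1+y)^2}\int_0^\epsilon v_\delta^2\,\psi(v_\delta)\,d\delta . \]
Since $v_\delta$ is nondecreasing in $y$, the first expression shows that $W'\le0$. The second shows that $0\le W(y)\le\frac65W(0)(1+y)^{-2}$. For almost every $y$ we have $\int_{\{t>ys\}}t\,d\nu=L_\epsilon-yL_\epsilon'$. Hence $\int_{\{t\le ys\}}t\,d\nu$ equals its value at $\epsilon=0$ plus $y^2W'(y)$.

Let $\sigma(y)=\partial_s\Phi_c(1,y)$, so that $|\sigma(y)|\le\frac12(1+\sqrt y)$. By homogeneity,
\[ \Phi_c(s,t)=\frac{ct}2+t\int_{t/s}^\infty\sigma(y)\,\frac{dy}{y^2}\qquad(t>0). \]
Fubini's theorem now gives
\begin{equation}\label{diff}
\phi_{c,\epsilon}-\phi_{c,0}=\int_0^\infty\sigma(y)W'(y)\,dy .
\end{equation}
With $\alpha=c(1-y)$ and $\beta=2\sqrt{(1-c^2)y}$ we have
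\[ \sigma(y)=\frac1{4\pi}\int_0^{2\pi}\big(c+\tfrac\beta2\cos\theta\big)\operatorname{sgn}(\alpha+\beta\cos\theta)\,d\theta . \]
The term $\frac\beta2\cos\theta$ makes a nonnegative contribution, so $\sigma\ge-c/2$ everywhere. Suppose $y<1$ and $c>0$. If $\beta\le\alpha$ then $\sigma=c/2$. Otherwise $\alpha=\beta\sin\gamma$ with $0<\gamma<\pi/2$, and
\[ \sigma=\frac1\pi\Big(c\gamma+\frac\alpha2\cot\gamma\Big)\ge\frac\alpha\pi\Big(\gamma+\frac12\cot\gamma\Big)\ge\frac\alpha\pi\Big(\frac\pi4+\frac12\Big). \]
In all cases
\begin{equation}\label{sigma}
\sigma(y)\ge\tfrac25\,c\,(1-y)\qquad(0<y<1).
\end{equation}
Insert these two lower bounds in (\ref{diff}) and integrate by parts:
\begin{align*}
\phi_{c,\epsilon}-\phi_{c,0}&\le c\Big(-\frac25W(0)+\frac25\int_0^1W+\frac12W(1)\Big)\\
&\le c\,W(0)\Big(-\frac25+\frac6{25}+\frac3{20}\Big)\le0 .
\end{align*}
Q.E.D.

\section{Lower bounds on $\lambda_P^n$}\label{lower}
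If $x,y$ is an orthonormal basis of an isotropic plane, then $|x_1|^2+|y_1|^2\le1$. So $J_0\le\frac12$ on isotropic planes, and (\ref{cover}) with $\xi=0$ already gives
\begin{equation}\label{easy}
\lambda_P^n\ge1+a .
\end{equation}
We now make two choices of $\nu$.

\subsection{The case $n=3$}\label{three}
Let $\nu$ be the $U(2)$-invariant measure on $\C^2$ under which $R=|\xi|^2$ has density $24R(1+R)^{-4}$ on $[0,1]$, together with an atom of mass $1$ at $R=1$.

\begin{propo}\label{prop3}
For this measure $\phi\le1$ on isotropic planes and $\phi(P)=1+2a$. Hence $\lambda_P^3\ge1+2a$.
\end{propo}
\pf Given $R$, the variable $t$ is uniform on $[0,R]$. So $t$ has density $1+\int_t^124(1+R)^{-4}dR=8(1+t)^{-3}$ on $[0,1]$. It follows that $\int d\nu=3$, $\int t\,d\nu=1$ and $\phi(P)=1+2a$. Next, $v\,\Theta(v-1)=(2-v)_+^2$. Thus $\psi(v)=2(2-v)_+$ and $v^2\psi(v)\le\frac{64}{27}<\frac65\psi(1)$. Lemma \ref{reduce} and (\ref{hemi}) give $\phi_{c,\epsilon}\le\phi_{c,0}=1$. Now use (\ref{crofton}). Q.E.D.

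\subsection{Arbitrary dimension}
\begin{propo}\label{gauss}
$\lambda_P^n>0.9+2a$ for all $n$.
\end{propo}
\pf Put $\kappa=2.71$ and $m=0.3448$. Let $\nu$ be the probability measure with density proportional to $e^{-\kappa|\xi|^2}$, so that $t$ has density $\kappa e^{-\kappa t}$. Then
\[ \phi(P)\ge\tfrac12\big(1+a-(1-a)/\kappa\big)>m\,(0.9+2a), \]
as one checks at $a=0$ and $a=1$. By (\ref{crofton}) it remains to prove $\phi_{c,\epsilon}\le m$.

Here $\psi(v)=(v-1/\kappa)e^{-\kappa(v-1)}$, which is positive and decreasing for $v\ge1$. With $\chi(x)=x^2(x-1)e^{-x}$ we have
\[ \frac{v^2\psi(v)}{\psi(1)}=\frac{\chi(\kappa v)}{\chi(\kappa)}\le\frac{\chi(2+\sqrt2)}{\chi(\kappa)}<\frac{0.93}{0.83}<\frac65 . \]
By Lemma \ref{reduce} we may take $\epsilon=0$. Put $h(t)=\frac\kappa8(1+t)^3e^{-\kappa t}$ and $H(t)=h(t)+h(1/t)$. Since $\Phi_c(1,1/t)=\Phi_c(1,t)/t$,
\[ \phi_{c,0}=\int_0^\infty\kappa e^{-\kappa t}\Phi_c(1,t)\,dt=\int_0^1H(t)\,\Phi_c(1,t)\,\frac{8\,dt}{(1+t)^3}. \]

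The function $h$ increases up to $t=3/\kappa-1<\frac14$ and then decreases. Evaluating it there and at the relevant endpoints gives the following bounds, so $H\le m$ on $(0,0.48]$.
\[
\begin{array}{c|ccccc}
t&(0,\frac14]&[\frac14,\frac13]&[\frac13,0.4]&[0.4,0.45]&[0.45,0.48]\\[2pt] \hline
h(t)\le&0.3439&0.3361&0.3254&0.3145&0.3051\\
h(1/t)\le&0.0009&0.0064&0.0166&0.0275&0.0351
\end{array}
\]
On $[0.48,1]$ the function $H$ is nondecreasing. To see this, put $b=\frac{1-t}{1+t}\in[0,\frac{13}{37}]$ and $N(v)=v^4(\kappa v-3)e^{-\kappa v}$. Then $H'(t)$ is a positive multiple of $N(\frac2{1-b})-N(\frac2{1+b})$. Both terms are positive, and the logarithm of their ratio is
\[ 5\log\frac{1+b}{1-b}+\log\frac{2.42+3b}{2.42-3b}-\frac{10.84\,b}{1-b^2}\ge(10+2.47-12.37)\,b\ge0 . \]

So there is $t_0\in[0.48,1]$ such that $H\le m$ on $(0,t_0)$ and $H\ge m$ on $(t_0,1)$. By (\ref{sigma}), $\Phi_c(1,t)/t=\Phi_c(1/t,1)$ is nonincreasing on $(0,1]$. Using (\ref{hemi}) we conclude that
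\begin{align*}
\phi_{c,0}-m&=\int_0^1(H(t)-m)\,\frac{\Phi_c(1,t)}t\,\frac{8t\,dt}{(1+t)^3}\\
&\le\frac{\Phi_c(1,t_0)}{t_0}\int_0^1(H(t)-m)\,\frac{8t\,dt}{(1+t)^3}
=\frac{\Phi_c(1,t_0)}{t_0}\Big(\frac{1-e^{-\kappa}}\kappa-m\Big).
\end{align*}
Finally $(1-e^{-\kappa})/\kappa<0.3445<m$. Q.E.D.

\section{Strict inequality in $\C^3$ and the main theorem}\label{strict}
Throughout this section $n=3$, and $\nu,\phi$ are as in section \ref{three}. The support of $\nu$ is the closure of the open unit ball $\B\subset\C^2$. If the bound of Proposition \ref{prop3} were sharp, the maps $\pi_\xi$, $\xi\in\B$, would be almost injective on almost minimizing surfaces. We show that exact injectivity forces flatness, and then get a contradiction by rescaling.

We use locally rectifiable $2$-chains mod $2$. Such a chain $T$ is identified with a rectifiable set of locally finite area, whose tangent plane at $x$ we call $\tau_x$. We need three standard facts (see \cite{Fle} and \cite[4.2.26]{Fed}, and \cite{Whi} for the local versions). A sequence of chains with locally bounded areas and boundary lengths has a subsequence converging in the local flat topology to a chain of the same kind. Area in open sets is lower semicontinuous under this convergence. A $2$-chain without boundary in a connected open subset of a plane is either zero or the whole subset (the constancy theorem). We write $|E|$ for the area of $E\subset\C$.

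\subsection{A rigidity statement}
Let $\K=\{z:|z_1|^2<|z_2|^2+|z_3|^2\}$. This open symmetric cone consists of the nonzero vectors killed by some $\pi_\xi$ with $\xi\in\B$. Call a $2$-plane \emph{steep} if it contains a direction in $\K$. The plane $P$ is not steep, and a plane which is not steep has $J_0\ge\frac12$.

For a $2$-plane $\tau$ put $\hat\tau=\{\zeta x:\zeta\in\C,\ x\in\tau\}$. If $\tau$ is complex then $\hat\tau=\tau$. Otherwise identify $\tau$ with $\mathbb R^2$ and its complex span with $\C^2$; then $\hat\tau$ is the nondegenerate quadric $\det(\re z,\im z)=0$. In both cases $\hat\tau$ is an algebraic cone containing no real $3$-dimensional subspace. For $w\in\K$ we have
\begin{equation}\label{hat}
w\in\hat\tau\iff J_\xi(\tau)=0\ \text{ for all $\xi\in\B$ with }\pi_\xi w=0 .
\end{equation}
The forward implication is clear. If $w\notin\hat\tau$, then $\tau$ injects into $\C^3/\C w$, so a generic complex functional on this quotient is injective on $\tau$. The multiples of the $\pi_\xi$ in (\ref{hat}) contain an open set of such functionals, and this gives the converse.

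\begin{propo}\label{rigid}
Let $T$ be a chain whose boundary is supported in a translate $P'$ of $P$. Assume that
\begin{equation}\label{once}
\int_{T\cap\pi_\xi^{-1}E}J_\xi\le|E|\qquad\text{for all $\xi\in\B$ and all Borel sets $E\subset\C$,}
\end{equation}
and that $\tau_x$ is steep and isotropic on a set $T'\subset T$ of positive area. Then $T$ has infinite area. If $\partial T=0$, then $T$ is an isotropic affine plane.
\end{propo}
\pf After discarding a null set, each $x\in T$ is a density point of the intersection of $T$ with a $C^1$ surface tangent to $\tau_x$.

\emph{Step 1: if $x,y\in T$ and $y-x\in\K$, then $y-x\in\hat\tau_x\cup\hat\tau_y$.} Suppose not. By (\ref{hat}), neither $J_\xi(\tau_x)$ nor $J_\xi(\tau_y)$ vanishes identically on the disc $\{\xi\in\B:\pi_\xi x=\pi_\xi y\}$. They are absolute values of polynomials, so both are nonzero at some $\xi$ in this disc. Then disjoint neighbourhoods of $x$ and $y$ in $T$ have images of density one at the same point $\pi_\xi x$. These images overlap in positive area, contrary to (\ref{once}).

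\emph{Step 2: some steep isotropic affine plane $\Pi$ meets $T$ in positive area.} By steepness, $T'\cap(x+\K)$ has positive area for almost every $x\in T'$. By Step 1 and Fubini's theorem, the set
\[ E_x=T'\cap(x+\hat\tau_x) \]
has positive area for a set of $x\in T'$ of positive area. Replacing $T'$ by one such $E_x$, we may assume that $T'$ and its tangent planes lie in a complex affine plane, which we identify with $\C^2$. Apply the same argument to the new $T'$. Uncountably many $E_x$ have positive area, so $E=E_x\cap E_{x'}$ has positive area for some $x\ne x'$.

Let $\mathfrak g$ be the space of functions on $\C^2$ which are sums of a traceless Hermitian form and a real affine function. It is closed under the Poisson bracket, and its Hamiltonian vector fields form the algebra $\mathfrak{su}(2)\ltimes\C^2$. Let $\mathfrak h\subset\mathfrak g$ consist of the functions vanishing almost everywhere on $E$. For almost every $y\in E$ the differentials of these functions vanish on the Lagrangian plane $\tau_y$, so their Hamiltonian vector fields lie in $\tau_y$. Hence $\mathfrak h$ is a subalgebra. Since $\tau_x$ is Lagrangian, $x+\hat\tau_x$ is the zero set of a function $f_x\in\mathfrak g$ whose only critical point is $x$. So $f_x$ and $f_{x'}$ are independent elements of $\mathfrak h$.

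Suppose that $\mathfrak h\to\mathfrak{su}(2)$ is injective. It is then onto, because $\mathfrak{su}(2)$ has no $2$-dimensional subalgebra. So $\mathfrak h$ integrates to an affine action of $SU(2)$. This action has a fixed point and its other orbits are $3$-spheres, which contradicts the tangency to $\tau_y$. Therefore $\mathfrak h$ contains a nonzero affine function $f$, necessarily nonconstant. Its Hamiltonian field is a constant vector $v\ne0$. The function $\{f_x,f\}\in\mathfrak h$ is affine too, with field $Av$ for a nonzero $A\in\mathfrak{su}(2)$. As $v$ and $Av$ are independent over $\mathbb R$, the two functions cut out an affine $2$-plane $\Pi$ containing almost all of $E$. Its direction $\tau$ equals $\tau_y$ for almost every $y\in E$, so it is steep and isotropic.

\emph{Step 3: conclusion.} Let $y\in T\setminus\Pi$. The set $y-\Pi$ spans a $3$-dimensional space, so it lies in neither of the algebraic cones $\hat\tau$, $\hat\tau_y$, and it meets them in a null set. By Step 1, $T\cap\Pi\cap(y+\K)$ is null. Let $Z$ be the support of $\Hd|_{T\cap\Pi}$. We have shown that inside the open set $U=Z+\K$ the chain $T$ is contained in $\Pi$.

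Since $\Pi$ is steep and $P$ is not, $\Pi\cap P'$ is at most a line. Take a density point $x_0\notin P'$ of $T\cap\Pi$. Then $x_0\in Z$, and also $x_0\in U$ because $x_0+\K$ meets $Z$. Choose an open sector $\Gamma\subset\tau\cap\K$ such that $x_0+\Gamma$ misses $P'$. The union of $x_0+\Gamma$ with a small disc about $x_0$ is a connected open subset of $(\Pi\cap U)\setminus P'$. By the constancy theorem it lies in $T$, so $T$ has infinite area. Moreover $U\supset x_0+\Gamma+\K=\C^3$, and hence $T\subset\Pi$. If $\partial T=0$, the constancy theorem gives $T=\Pi$. Q.E.D.

\subsection{Proof that $\lambda_P^3>1+2a$}
\begin{propo}\label{gap}
If $a>0$, then $\lambda_P^3>1+2a$.
\end{propo}
\pf Suppose not. Let $D\subset P$ be a round disc of area $1$, and let $S_k$ be isotropic surfaces with boundary $\partial D$ whose areas tend to $1+2a$. Replace $S_k$ by the set of points which it covers an odd number of times. This is a rectifiable chain with the same boundary, isotropic tangent planes and no larger area, and (\ref{cover}) still holds for it. Put $\mu_k=\Hd|_{S_k}$.

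\emph{Step 1: the defect measure.} Let $N_k(\xi,\zeta)$ be the number of points of $S_k\cap\pi_\xi^{-1}(\zeta)$. Define a measure $e_k\ge0$ by
\[ de_k(x)=\Big(1-\phi(\tau_x)+\int_{\{\xi:\,N_k(\xi,\pi_\xi x)\ge2\}}J_\xi(\tau_x)\,d\nu(\xi)\Big)\,d\mu_k(x). \]
We have $N_k\ge1_{\pi_\xi D}$ almost everywhere, and so $N_k1_{\{N_k\ge2\}}\le2(N_k-1_{\pi_\xi D})$. The area formula and Proposition \ref{prop3} give
\[ e_k(\C^3)\le2\big(\mu_k(\C^3)-1-2a\big)\to0 . \]
The area formula also gives, for every open set $E$,
\begin{equation}\label{mass}
\mu_k(E)\le\int|\pi_\xi E|\,d\nu(\xi)+e_k(E).
\end{equation}
The functions $\xi\mapsto\int_{S_k}J_\xi-J_\xi(P)$ are nonnegative and uniformly Lipschitz on $\overline\B$, and they tend to $0$ in $L^1(\nu)$. So they tend to $0$ at $\xi=0$. Let $g=1-2J_0$, which takes values in $[0,1]$ on isotropic planes. We obtain $\int g\,d\mu_k\to(1+2a)-(1+a)=a>0$.

\emph{Step 2: choice of centres.} Take $\delta_k\to0$ with $e_k(\C^3)/\delta_k\to0$. We claim that there is $\theta>0$ such that, for large $k$, a set of points $x$ of positive $\mu_k$-measure satisfies $\operatorname{dist}(x,\partial D)\ge\theta$ and
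\begin{equation}\label{good}
\int_{B_r(x)}g\,d\mu_k\ge\theta\,\mu_k(B_r(x)),\qquad e_k(B_r(x))\le\delta_k\,\mu_k(B_r(x))\qquad\text{for all }r>0 .
\end{equation}
By the Besicovitch covering theorem, the first inequality fails on a set of $g\mu_k$-measure $O(\theta)$, and the second on a set of $\mu_k$-measure $o(1)$. By (\ref{mass}), the $\theta$-neighbourhood of $\partial D$ has $\mu_k$-measure $O(\theta)+o(1)$. Since $\int g\,d\mu_k\to a$, the claim follows.

Choose such a point $x_k$ which is also a Lebesgue point of $g$, and at which the chains $(S_k-x_k)/r$ converge to $\tau_{x_k}$ as $r\to0$. Then $\tau_{x_k}$ belongs to the compact family $\mathcal F$ of isotropic planes through $0$ with $g\ge\theta$.

\emph{Step 3: choice of scales.} Let $d(T)$ be the flat distance in the open unit ball $B_1\subset\C^3$ from a chain $T$ to $\mathcal F$. If $\Pi\in\mathcal F$, a thin neighbourhood $U\subset B_1$ of $\Pi\cap B_1$ has $\Area(\Pi\cap U)>2|\pi_0U|$. By lower semicontinuity of area and compactness of $\mathcal F$, there is $\eta>0$ such that
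\begin{equation}\label{eta}
d(T)\le\eta\ \Longrightarrow\ \Area(T\cap U)>2|\pi_0U|\ \text{ for some open }U\subset B_1 .
\end{equation}
In particular $d(0)>\eta$. The function $r\mapsto d((S_k-x_k)/r)$ is continuous. It tends to $0$ as $r\to0$ and to $d(0)$ as $r\to\infty$. Let $r_k$ be the least $r$ at which it equals $\eta$, and put $T_k=(S_k-x_k)/r_k$.

By (\ref{mass}) and (\ref{good}) we have $(1-\delta_k)\Area(T_k\cap B_R)\le6\pi R^2$ for all $R$, and the rescaled defect measures tend to $0$ on bounded sets. The boundaries $\partial T_k$ are round circles, so their lengths are locally bounded. Pass to a subsequence so that $T_k$ converges to a chain $T$, and the associated varifolds converge to a measure $V$ on $\C^3\times\{\text{isotropic planes}\}$. Then $\partial T$ is supported in a translate of $P$, and
\begin{equation}\label{stop}
d(T)=\eta,\qquad d(T/r)\le\eta\quad(0<r\le1).
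\end{equation}

\emph{Step 4: the limit satisfies the hypotheses of Proposition \ref{rigid}.} Let $\mu$ and $m_\xi$ be the projections to $\C^3$ of $V$ and $J_\xi V$. Since the defects tend to $0$, we have $\phi=1$ almost everywhere for $V$, that is, $\mu=\int m_\xi\,d\nu$. For the same reason, if $h(\xi)\ge0$, $f(\zeta)\ge0$ and $0\le\chi(x)\le1$ are continuous with compact support, the area formula gives
\[ \int h(\xi)\Big(\int\chi(x)f(\pi_\xi x)\,dm_\xi(x)\Big)d\nu(\xi)\le\int h\,d\nu\cdot\int_\C f . \]
The inner integral is continuous in $\xi$. Hence
\begin{equation}\label{push}
m_\xi(\pi_\xi^{-1}E)\le|E|\qquad\text{for all $\xi\in\overline\B$ and all Borel sets $E\subset\C$.}
\end{equation}
The integrand $J_\xi$ is the uniform limit, as $\delta\to0$, of the area integrands of the Euclidean metrics $|\pi_\xi w|^2+\delta|w|^2$. So lower semicontinuity gives $m_\xi\ge J_\xi\Hd|_T$, and (\ref{once}) follows. Conversely, for compact $E\subset T$ we get $m_\xi(E)\le|\pi_\xi E|\le\int_EJ_\xi$ from (\ref{push}). Thus $m_\xi|_T=J_\xi\Hd|_T$ and $\mu|_T=\phi\,\Hd|_T$. Disintegrating $V$, we find for almost every $x\in T$ a finite nonzero measure $V_x$ on isotropic planes with
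\begin{equation}\label{bary}
\int J_\xi(\tau')\,dV_x(\tau')=J_\xi(\tau_x)\qquad\text{for all }\xi\in\B .
\end{equation}
(One obtains this first for a countable dense set of $\xi$, and then by continuity.)

By (\ref{eta}), and (\ref{once}) with $\xi=0$, we have $J_0(\tau_x)<\frac12$ on a set of positive area. There $\tau_x$ is steep. We show that a steep plane $\tau_x$ satisfying (\ref{bary}) is isotropic. Let $\tau'$ be in the support of $V_x$. By (\ref{hat}) and (\ref{bary}), $\tau_x\cap\K\subset\hat\tau'$, and so $\tau_x\subset\hat\tau'$. The $2$-planes in the quadric $\hat\tau'$ are the isotropic planes $e^{i\gamma}\tau'$ and the complex lines through vectors of $\tau'$. Suppose $\tau_x=\C w$. Average (\ref{bary}) over $\{\xi\in\B:|\pi_\xi w|<\delta\}$ with respect to Lebesgue measure. The right side is $O(\delta^2)$. Each $\tau'$ has a unitary basis $w',w''$ with $w'\in\C w$, and $\pi_\xi w''$ does not vanish identically on $\{\xi\in\B:\pi_\xi w=0\}$. So the average of $J_\xi(\tau')/\delta$ has a positive lower limit as $\delta\to0$. This contradicts Fatou's lemma. Hence $\tau_x$ is isotropic.

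\emph{Step 5: the contradiction.} By Proposition \ref{rigid}, $T$ has infinite area. The areas of the $S_k$ are bounded, so $r_k\to0$. Since $\operatorname{dist}(x_k,\partial D)\ge\theta$, we get $\partial T=0$. Therefore $T$ is an isotropic affine plane $\Pi$. By (\ref{eta}) and (\ref{stop}) it meets every ball about $0$, so $0\in\Pi$.

For $\nu$-almost every $\xi$ we have $J_\xi(\Pi)\ne0$. Then $\pi_\xi$ already pushes $m_\xi|_\Pi$ forward to Lebesgue measure, and (\ref{push}) shows that $m_\xi$ vanishes off $\Pi$. So $\mu$ vanishes off $\Pi$, and we have $\mu=\phi(\Pi)\Hd|_\Pi$ and $m_0=J_0(\Pi)\Hd|_\Pi$. The first inequality of (\ref{good}), with $r=r_k$, gives in the limit
\[ 2J_0(\Pi)\le(1-\theta)\phi(\Pi)\le1-\theta . \]
Thus $\Pi\in\mathcal F$ and $d(T)=0$, contrary to (\ref{stop}). Q.E.D.

\subsection{Proof of the main theorem}
By (\ref{ub}), $\lambda_\C^n\le\lambda_\C^2<3.1$ for all $n\ge2$. The upper bounds for a general plane are Lemma \ref{compare}. The lower bounds $1+a$ and $0.9+2a$ are (\ref{easy}) and Proposition \ref{gauss}; the second is strict, and for $a=1$ it reads $\lambda_\C^n>2.9$. Finally, Proposition \ref{gap} gives $\lambda_P^2\ge\lambda_P^3>1+2a$ when $a>0$, and in particular $\lambda_\C^2\ge\lambda_\C^3>3$. Q.E.D.

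\section{Proof of the Corollaries}\label{corol}
\noindent{\bf Proof of Corollary \ref{cor1}:} Goldstein \cite[section 7]{Gol} proves the approximation with the factor $\frac{3\pi}{2\sqrt2}$. He passes to almost isometric Darboux charts and replaces small flat pieces by isotropic surfaces, as in Lemma \ref{relax}. The factor enters only as a common upper bound for the numbers $\lambda_P^n$, so by Lemma \ref{compare} it can be replaced by $\lambda_\C^n$. No smaller factor works for a disc in a complex line of $\C^n$, by the definition of $\lambda_\C^n$. Q.E.D.

\smallskip
\noindent{\bf Proof of Corollary \ref{cor2}:} By the Euclidean isoperimetric inequality, for each $\delta>0$ the curve bounds a surface $\Sigma$ of area at most $l^2/4\pi+\delta$. Lemmas \ref{compare} and \ref{relax} give $I(\Sigma)\le\lambda_\C^n\Area(\Sigma)$, and $\lambda_\C^n<3.1<\pi$. A round circle in a complex line bounds a disc of area $l^2/4\pi$ in that line, which gives the case of equality. Q.E.D.

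\end{document}
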